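\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[top=3.5cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blow up criterion at all energy levels]{An exact blow up criterion at all energy levels for a degenerate Keller-Segel system in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the degenerate Keller-Segel system in $\R^n$ with diffusion exponent $\frac{2n}{n+2}<m<2-\frac2n$ and arbitrary data in $L^1_+\cap L^m$. The known sharp criteria for blow up apply below a certain level of the free energy. We prove that, at every level, the $L^m$ norm of the solution is bounded by a power of the free energy dissipated so far. Consequently a solution blows up if and only if its free energy becomes negative, and the free energy then tends to $-\infty$. Global solutions satisfy an a priori bound, and the blow up time depends continuously on the data. No moment or symmetry condition is used. The result covers the whole range of $m$ in every dimension $n\ge3$ except $n=4$, where nonradial data are treated for $m>\frac{27}{20}$. The proof is based on a quantitative dimension estimate for the stress tensor of the system.
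\end{abstract}

\maketitle

\section{Introduction}

This article deals with the Cauchy problem, in dimension $n\ge3$,
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\partial_t\rho=\Delta\rho^m-\dv(\rho\nabla c),& x\in\R^n,\ t>0,\\
-\Delta c=\rho,& x\in\R^n,\ t>0,\\
\rho(x,0)=\rho_0(x),& x\in\R^n.
\end{array}
\right.
\end{equation}
Here $\rho\ge0$ is the cell density and the chemical concentration $c$ is its Newtonian potential. We always assume $\frac{2n}{n+2}<m<2-\frac2n$.

Both ends of this interval are critical. For $m>2-\frac2n$ all solutions are global, while for smaller $m$ blow up can occur, see Sugiyama \cite{S}. The case $m=2-\frac2n$ has a critical mass \cite{BCL}, and in the case $m=\frac{2n}{n+2}$ the free energy is conformally invariant \cite{CLW}.

Between the two exponents, the behavior of a solution is described by the conserved mass $M_0=\|\rho_0\|_1$ and by the free energy
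\[
\F(\rho)=\frac{H(\rho)}{m-1}-W(\rho),\qquad H(\rho)=\int\rho^m\,dx,\qquad W(\rho)=\frac12\int|\nabla c|^2\,dx .
\]
The free energy decreases at the rate given by the entropy production
\[
D(\rho)=\int\frac{|f|^2}{\rho}\,dx,\qquad f=\nabla\rho^m-\rho\nabla c .
\]
The Hardy-Littlewood-Sobolev and H\"older inequalities give
\begin{equation}\label{HLS}
W(\rho)\le C_*\|\rho\|_1^{2-m\gamma}H(\rho)^\gamma,\qquad \gamma=\frac{n-2}{n(m-1)}>1,
\end{equation}
where $C_*$ denotes the best constant. Hence $\F\ge \frac{H}{m-1}-C_*M_0^{2-m\gamma}H^\gamma$. The right side is concave in $H$, and its maximum point and maximum value are
\[
H_*=\Big(\frac{n-2}{n}\,C_*M_0^{2-m\gamma}\Big)^{-\frac1{\gamma-1}},\qquad
\F_*=\Big(\frac1{m-1}-\frac n{n-2}\Big)H_*>0 .
\]

Chen and Wang \cite{CW} found an explicit level $\F^*\le\F_*$ below which the size of $\|\rho_0\|_{2n/(n+2)}$ decides between global existence and blow up. For blow up they assume a finite second moment. Thresholds based on the best constant in \eqref{HLS} are due to Kimijima, Nakagawa and Ogawa \cite{KNO} and, for Riesz potentials, to Bian and Bu \cite{BB}; see also Zhou, Chen and Lei \cite{ZCL}. Data without a moment condition were studied for $m=2-\frac2n$ by Ogawa and Wakui \cite{OW}.

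These threshold theorems say nothing about a solution whose free energy stays above $\F_*$. In particular they leave open whether such a solution can blow up. We show that it cannot. Throughout, $\rho$ is the unique maximal weak solution given by Proposition \ref{local}, $T=T(\rho_0)$ is its existence time, and
\[
\kappa=m-\frac{n(2-m)}2>0,\qquad \sigma=1+\frac1\kappa,\qquad a=\frac n{n+2\kappa}<1 .
\]
Our main result reads as follows.

\begin{thm}\label{main}
Let $\rho_0\in L^1_+(\R^n)\cap L^m(\R^n)$. If $n=4$, assume that $m>\frac{27}{20}$ or that $\rho_0$ is radial. There are $N=N(n,m)$ and a constant $C$, depending only on $n$, $m$ and an upper bound for $\|\rho_0\|_1+\|\rho_0\|_m$, such that
\begin{equation}\label{apriori}
H(\rho(t))\le C\big(1+\F(\rho_0)-\F(\rho(t))\big)^N,\qquad 0\le t<T .
\end{equation}
Moreover the following alternative holds.
\begin{enumerate}
\item If $\F(\rho(t))\ge0$ for all $t<T$, then $T=\infty$ and $\|\rho(t)\|_\infty\le C(1+t^{-a})$ for all $t>0$.
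\item If $\F(\rho(t_0))<0$ for some $t_0<T$, then $T<\infty$ and
\[
\F(\rho(t))\le C-C^{-1}(T-t)^{-\kappa/N},\qquad 0\le t<T .
\]
\end{enumerate}
\end{thm}

The same method removes the second moment from the threshold theorem, for all $n$ and $m$. Part (1) of the next statement is the known one.

\begin{thm}\label{threshold}
Let $0\ne\rho_0\in L^1_+(\R^n)\cap L^m(\R^n)$ and $\F(\rho_0)<\F_*$.
\begin{enumerate}
\item If $H(\rho_0)<H_*$, then $T=\infty$ and $H(\rho(t))<H_*$ for all $t$.
\item If $H(\rho_0)>H_*$, then $T<\infty$ and $\|\rho(t)\|_m\to\infty$ as $t\to T$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cont}
Let $n\ne4$ or $m>\frac{27}{20}$. Then $T:L^1_+\cap L^m\to(0,\infty]$ is continuous. In particular, blow up is stable under small perturbations of the data. Every continuous path of nonzero data joining case (1) to case (2) of Theorem \ref{threshold} contains a datum whose solution is global and satisfies $\F(\rho(t))\ge\F_*$ for all $t$.
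\end{cor}

\begin{rem}
The two cases of Theorem \ref{threshold} are distinguished by the sign of $nH-(n-2)W$, and so are the two cases in \cite{CW}. Thus Theorem \ref{threshold} contains the dichotomy of \cite{CW}. Theorem \ref{main} shows that the blow up condition of \cite{CW} is also necessary: every solution that blows up satisfies it from some time on.
\end{rem}

\begin{rem}
Theorem \ref{main} is the counterpart for \eqref{eq} of the results of Cazenave and Lions \cite{CL}, Giga \cite{G} and Quittner \cite{Q1,Q2} on the subcritical semilinear heat equation. If the second moment is finite and $\F$ is bounded below, an argument in the style of \cite{CL} gives $H\in L^2(0,T)$. This excludes blow up only for $\kappa\ge\frac12$. A rescaling argument in the style of \cite{G} lacks a Liouville theorem, since \eqref{eq} has many bounded steady states: compactly supported ones, and cylinders over steady states of lower dimension.
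\end{rem}

\begin{rem}
We do not prove \eqref{apriori} for nonradial data when $n=4$ and $\frac43<m\le\frac{27}{20}$. The restriction enters only through the inequality \eqref{expo} between exponents, and we have no reason to think that the statement fails there.
\end{rem}

The idea of the proof is the following. The force $f$ is the divergence of a stress tensor. If $H$ is large and $\F$ is bounded above, then on a definite part of the energy the averages of this tensor have rank at least $n-\frac2{2-m}$. Unless $D$ is large, this part is therefore spread over a set of at least that dimension. This bounds its density from above. A large energy at moderate density cannot be built up quickly, and during the time needed to build it too much free energy would be dissipated.

The principle that rank bounds dimension for divergence free matrix measures comes from Ambrosio and Soner \cite{AS} and Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. We need a quantitative form with a force term. To prove it we treat the heat extension as a martingale, an idea used by Stolyarov \cite{St} for constrained vector fields, and we use the Euclidean case of Hamilton's estimates \cite{Ha}.

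Section 2 collects the local theory. Section 3 proves lower bounds for the entropy production at a fixed time. Section 4 combines them with the evolution and proves the results above. The exponents are checked in the Appendix.

\section{Local existence of weak solution}

A \emph{weak solution} on $[0,T)$ is a nonnegative $\rho\in C([0,T);L^1\cap L^m)$ that satisfies \eqref{eq} in the sense of distributions, with $\rho\in L^\infty(\R^n\times I)$ and $\nabla\rho^m\in L^2(\R^n\times I)$ for every compact $I\subset(0,T)$. We write $H(t)$ for $H(\rho(t))$, and likewise for the other functionals. The arguments of this section are standard.

\begin{prop}\label{local}
For each $\rho_0\in L^1_+\cap L^m$ there is a unique maximal weak solution. It conserves mass and has the following properties.
\begin{enumerate}
\item[(a)] $\F(t_2)+\int_{t_1}^{t_2}D\,dt=\F(t_1)$ for $0\le t_1<t_2<T$.
\item[(b)] $H'\le CH^\sigma$ with $C=C(n,m)$. If $T<\infty$, then $H(t)\ge C^{-1}(T-t)^{-\kappa}$.
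\item[(c)] If $H\le K$ on $[0,t]$, then $\|\rho(t)\|_\infty\le C(K)(1+t^{-a})$.
\item[(d)] Given $K,t_1,\eps>0$, there is $\delta>0$ as follows. If $\rho,\tilde\rho$ are solutions on $[0,t]$, $t\le t_1$, with mass and $H$ bounded by $K$, and $\|\nabla(c-\tilde c)(0)\|_2\le\delta$, then
\[
\|\nabla(c-\tilde c)(t)\|_2^2+\int_0^t\|\rho-\tilde\rho\|_{m+1}^{m+1}\,dt'\le\eps .
\]
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1.} Energy identities.

For $t>0$ we have $\partial_t\rho=\dv f\in L^2_{\rm loc}(\dot H^{-1})$. Mass is conserved because $\rho^m$ and $\rho\nabla c$ are integrable. By the chain rule \cite[Lemma 1.5]{AL} we may test with $(\rho^{p-1}-\delta)_+$ for $p>1$. Letting $\delta\to0$ gives
\begin{equation}\label{Lp}
\frac d{dt}\int\rho^p+\frac{4mp(p-1)}{(m+p-1)^2}\int\big|\nabla\rho^{\frac{m+p-1}2}\big|^2=(p-1)\int\rho^{p+1}.
\end{equation}
For $p=m$ this reads $H'=-(m-1)\int f\cdot\nabla\rho^m/\rho$. Testing with $c$ gives $W'=-\int f\cdot\nabla c$, and (a) follows. The H\"older and Sobolev inequalities give
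\[
\int\rho^{m+1}\le C\|\nabla\rho^{m-1/2}\|_2^{2a}H^{(1-a)\sigma},
\]
so $H'\le CH^\sigma$ by Young's inequality.

{\bf Step 2.} The $L^\infty$ estimate.

Let $H\le K$ on $[0,t_1]$. Fix $t_0\in(0,t_1)$ and put $\zeta(t)=\min\{t-t_0,1\}$. Choose $t\in(t_0,t_1]$ at which $\zeta^a\|\rho\|_\infty$ is at least half of its supremum. Let $A=\|\rho(t)\|_\infty$ and $\vartheta=\min\{\zeta(t)/2,1/A\}$. Then $\rho\le4A\le4/\vartheta$ on $[t-\vartheta,t]$. On this interval $e^{-4(t'-t+\vartheta)/\vartheta}\rho(t')$ satisfies \eqref{Lp} with ``$\le0$'' in place of the right side. These are the $L^p$ inequalities of the porous medium equation, and Moser's iteration starting from $p=m$ gives $A\le CK^{2a/n}\vartheta^{-a}$. Since $a<1$, we get $\zeta(t)^aA\le C(K)$. Letting $t_0\to0$ proves (c).

{\bf Step 3.} Stability.

We use the $\dot H^{-1}$ method of \cite{BRB}. Let $\phi=c-\tilde c$ and $y=\|\nabla\phi\|_2^2$. By (c), $\|\nabla\phi\|_\infty$ and all $L^p$ norms of $\rho,\tilde\rho$ are bounded by $\Lambda(t)=C(K)(1+t^{-a})\ge1$. For $p\ge2$ we have $\|\nabla^2c\|_p\le Cp\Lambda$, hence
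\begin{align*}
\tfrac12y'+\|\rho-\tilde\rho\|_{m+1}^{m+1}
&\le\int\nabla\phi\cdot(\tilde\rho\nabla\phi-\Delta\phi\nabla c)\\
&\le C\int(\tilde\rho+|\nabla^2c|)|\nabla\phi|^2\le Cp\Lambda^{1+2/p}y^{1-1/p}.
\end{align*}
Fix $p_0\ge2$ with $a(1+2/p_0)<1$. Split $[0,t_1]$ into finitely many intervals on which $2C\int\Lambda^{1+2/p_0}\le\frac14$. If $p\ge p_0$ and $y\le4^{-p}$ at the start of such an interval, then $y\le2^{-p}$ on all of it. This proves (d) and uniqueness.

{\bf Step 4.} Existence.

By \cite[Theorems 2--4]{BRB}, data in $L^1_+\cap L^\infty$ have a unique bounded weak solution. It is continuous in $L^p$ for $1\le p<\infty$, and it continues as long as one norm $\|\rho\|_p$ with $p>n(2-m)/2$ stays bounded. We may take $p=m$. By Step 1, the solutions with data $\min\{\rho_0,j\}$ exist up to the time $C^{-1}H(\rho_0)^{-\kappa}$, and they satisfy $H(t)\le H(\rho_0)+CtH(\rho_0)^\sigma$ there. By (c), (d) and \eqref{Lp} they converge to a distributional solution, which is a bounded weak solution for $t>0$. The limit is weakly continuous in $L^m$, and the bounds on $H(t)$ and on the mass give strong continuity in $L^1\cap L^m$ at $t=0$. The lower bound for the existence time completes (b).
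\end{proof}

\section{Lower bounds for the entropy production}

There is no time variable in this section. We fix $K>0$ and a density $\rho\in L^1_+\cap L^\infty$ with
\[
\nabla\rho^m\in L^2,\qquad D<\infty,\qquad \|\rho\|_1\le K,\qquad \F\le K,
\]
and we put $E=H+W$. Constants, and the meaning of ``$E$ is large'', depend only on $n$, $m$, $K$ and the small parameters that appear. For each fixed $\theta>m-1$ and large $E$,
\begin{equation}\label{theta}
\theta W-H=\frac{\theta-m+1}mE-\frac{(m-1)(1+\theta)}m\F\ge\frac EC .
\end{equation}
We will use the numbers
\begin{equation}\label{dk}
d=\Big\lfloor\frac2{2-m}\Big\rfloor,\qquad k=n-d,\qquad \mu=m-\frac{(2-m)d}2 .
\end{equation}
Since $\frac{n+2}2<\frac2{2-m}<n$, we have $d\ge2$, $1\le k\le\frac{n-1}2$ and $\mu\ge m-1$.

Write $g_\tau=e^{\tau\Delta}g=G_\tau*g$. The Cauchy-Schwarz inequality and Plancherel's theorem give
\begin{equation}\label{heat}
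|\nabla g_\tau|^2\le\frac{(g^2)_\tau}{2\tau},\qquad \int_0^\infty\|\rho_\tau\|_2^2\,d\tau=W,\qquad \tau\|\rho_\tau\|_2^2\le W .
\end{equation}
For $h>0$ let $\Gamma_h(r)=r^2$ if $r\le h$ and $\Gamma_h(r)=2hr-h^2$ if $r\ge h$. The functional
\[
\Psi_{\tau,h}(\rho)=\tau\int\Gamma_h(\rho_\tau)\,dx
\]
measures the interaction energy at length $\sqrt\tau$, with the density truncated at height $h$. Since $\min\{r^2,hr\}\le\Gamma_h(r)\le\min\{r^2,2hr\}$,
\begin{equation}\label{Psi}
\Psi_{\tau,h}\le\min\big\{W,\ 2K\tau h,\ 2\tau h^{2-m}H\big\}.
\end{equation}

\subsection{The dimension estimate}

\begin{lem}\label{key}
Let $0<\eps<1$ and $\beta=\frac{d+\eps}2$. Suppose that $E$ is large and that $0<R\le E$ satisfies
\begin{equation}\label{R}
DR^2\min\big\{1,E^{1/2}R^{(n-2)/2}\big\}\le E^2 .
\end{equation}
Then there are $\tau,h>0$ with
\begin{equation}\label{concl}
h^2\tau^{1+\beta}=E^{1+\eps}R^{\eps-k},\qquad \Psi_{\tau,h}(\rho)\ge\frac E{\log^2E}.
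\end{equation}
\end{lem}

\begin{proof}
{\bf Step 1.} Heat extension of the stress tensor.

Since $d+1>\frac2{2-m}$, we can fix $\theta$ with $m-1<\theta<1-\frac2{d+1}$. On $\R^n\times(0,\infty)$ define
\begin{gather*}
w=\tfrac12(|\nabla c|^2)_\tau,\qquad q=(\rho^m)_\tau,\qquad u=w+q,\qquad \xi=\nabla\log u,\qquad Q=|\nabla^2c_\tau|^2,\\
P=\frac{(w-q)I-(\nabla c\otimes\nabla c)_\tau}u,\qquad
v=\frac{\theta w-q-\frac12|\nabla c_\tau|^2}u .
\end{gather*}
Then $\int u\,dx=E$, $|P|\le C$ and $|v|\le1$. Also $\int Q\,dx=\|\rho_\tau\|_2^2$, and $Q\le u/\tau$ by \eqref{heat}. From $-\Delta c=\rho$ we obtain $\dv(uP)=-f_\tau$, that is,
\begin{equation}\label{div}
P\xi=-\dv P-f_\tau/u .
\end{equation}

Consider the probability measure $u^{-1}G_\tau(x-y)(\frac12|\nabla c|^2+\rho^m)(y)\,dy$. Under it, $(y-x)/(2\tau)$ has mean $\xi$ and covariance $\nabla\xi+I/(2\tau)$. This, and Jensen's inequality for $\exp(|x-y|^2/4\tau)$, give
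\begin{equation}\label{Ham}
\nabla\xi\ge-\frac I{2\tau},\qquad \int u|\xi|^2dx\le\frac{nE}{2\tau},\qquad
|\xi|^2\le\frac1\tau\log\frac E{\tau^{n/2}u}.
\end{equation}

Let $\mathcal L=\partial_\tau-\Delta-2\xi\cdot\nabla$. Then $(\partial_\tau-\Delta)(ug)=u\mathcal Lg$, so $\frac d{d\tau}\int ug=\int u\mathcal Lg$. No terms at infinity arise here or below. Indeed, for $\tau>0$ the second derivatives of $u$, $uv$, $uP$ are integrable, and so is $u(|\xi|^2+|\nabla v|^2+|\nabla P|^2)$, by the Cauchy-Schwarz inequality under the heat kernel. Direct computation gives
\[
\mathcal LP=0,\qquad \mathcal Lv=Q/u,\qquad \mathcal L\log u=-|\xi|^2 .
\]
Thus $\mathcal L(|P|^2+v^2)=2vQ/u-2|\nabla P|^2-2|\nabla v|^2$. Since $\iint Q=W$, it follows that
\begin{equation}\label{QV}
\int_0^\infty\!\!\int u\big(|\nabla P|^2+|\nabla v|^2\big)\,dx\,d\tau\le CE .
\end{equation}

{\bf Step 2.} Use of the rank.

Where $v>0$ we have $q<\theta w$, and so $w>u/2$. The matrix $(\nabla c\otimes\nabla c)_\tau$ is nonnegative with trace $2w$, so at most $d$ of its eigenvalues exceed $\frac{2w}{d+1}$. Hence at least $k$ eigenvalues of $P$ are larger than $\frac12(1-\theta-\frac2{d+1})$. Let $B=\eta(\eta I+P^2)^{-1}$, with $\eta>0$ fixed so small that
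\[
\tr B\le d+\eps=2\beta\quad\text{on }\{v>0\}.
\]
Everywhere we have $B\ge0$, $|\nabla B|\le C|\nabla P|$ and $(I-B)\xi\cdot\xi\le C|\xi||P\xi|$.

Let $\varphi\ge0$ be bounded and vanish on $\{v\le0\}$, with $\int u|\nabla\varphi|^2<\infty$. Since $u\xi=\nabla u$, integration by parts and \eqref{Ham} give
\begin{align*}
\int u\varphi\,B\xi\cdot\xi&=-\int u\varphi\,B:\nabla\xi-\int u\,\xi\cdot\dv(\varphi B)\\
&\le\frac\beta\tau\int u\varphi+C\int u|\xi|\big(|\nabla\varphi|+\varphi|\nabla P|\big).
\end{align*}
We add the term with $I-B$ and estimate it by \eqref{div}. The result is
\begin{equation}\label{Fisher}
\int u\varphi\Big(|\xi|^2-\frac\beta\tau\Big)\le C\int u|\xi|\big(|\nabla\varphi|+\varphi|\nabla P|\big)+C\int\varphi|\xi||f_\tau| .
\end{equation}

{\bf Step 3.} An almost monotone quantity.

Put
\[
L=ER^{2\beta-n}=ER^{\eps-k},\qquad \lambda=\eps\log E,\qquad Y=\log(\tau^\beta u/L),
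\]
so that $\nabla Y=\xi$ and $\mathcal LY=\beta/\tau-|\xi|^2$. Let $\Omega$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\lambda,\infty)$, with $|\Omega'|\le C/\lambda$ and $|\Omega''|\le C/\lambda^2$. Define
\[
J(\tau)=\int u\,\Omega(Y)\,v_+^3\,dx .
\]
The chain rule gives
\[
J'=\int u\Big[\Omega'v_+^3\Big(\frac\beta\tau-|\xi|^2\Big)-\Omega''v_+^3|\xi|^2-6\Omega'v_+^2\,\xi\cdot\nabla v-6\Omega v_+|\nabla v|^2\Big]+3\int\Omega v_+^2Q .
\]
We apply \eqref{Fisher} with $\varphi=-\Omega'(Y)v_+^3$. With $Z_\tau=\{x:Y>0\}$ we get
\[
J'\le\frac C{\lambda^2}\int u|\xi|^2+\frac C\lambda\int u|\xi|\big(|\nabla v|+|\nabla P|\big)+\frac C\lambda\int_{Z_\tau}|\xi||f_\tau|+3\int_{\{Y\le\lambda\}}Q .
\]
Integrate from $\tau_0=E^{-2/\kappa}$ to $\tau_1=E^2$. On this interval $\iint u|\xi|^2\le C\lambda E$ by \eqref{Ham}. Using \eqref{QV} and the Cauchy-Schwarz inequality, we arrive at
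\begin{equation}\label{J}
J(\tau_1)-J(\tau_0)\le\frac{CE}{\sqrt\lambda}+\frac C\lambda\int_{\tau_0}^{\tau_1}\!\!\int_{Z_\tau}|\xi||f_\tau|+3\int_{\tau_0}^{\tau_1}\!\!\int_{\{Y\le\lambda\}}Q .
\end{equation}

{\bf Step 4.} Estimate of the force term.

Since $u\le E\tau^{-n/2}$ and $2\beta<n$, the set $Z_\tau$ is empty for $\tau\ge R^2$. Let $\tau<R^2$. On $Z_\tau$, \eqref{Ham} gives $|\xi|^2\le\frac n{2\tau}\log\frac{R^2}\tau$. Chebyshev's inequality gives $|Z_\tau|\le\tau^\beta R^{n-2\beta}$. By \eqref{heat} and $\beta\ge1$,
\[
\int_{Z_\tau}\rho_\tau\le\min\big\{K,|Z_\tau|^{1/2}\|\rho_\tau\|_2\big\}\le C\min\big\{1,E^{1/2}R^{(n-2)/2}\big\}.
\]
Moreover $|f_\tau|^2\le\rho_\tau\,(|f|^2/\rho)_\tau$. So \eqref{R} yields $\int_{Z_\tau}|f_\tau|\le CE/R$, and
\begin{equation}\label{force}
\int_0^\infty\!\!\int_{Z_\tau}|\xi||f_\tau|\le\frac{CE}R\int_0^{R^2}\Big(\frac1\tau\log\frac{R^2}\tau\Big)^{1/2}d\tau\le CE .
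\end{equation}

{\bf Step 5.} Conclusion.

At $\tau_0$ we use $\|\rho_\tau\|_2^2\le C\tau^{\kappa/m-1}H^{2/m}$ and find
\[
J(\tau_0)\le\int\big(w-\tfrac12|\nabla c_{\tau_0}|^2\big)=\int_0^{\tau_0}\|\rho_\tau\|_2^2\,d\tau\le C .
\]
At $\tau_1\ge R^2$ we have $\Omega(Y)=1$, and $\|\nabla c_{\tau_1}\|_2\le C$ because the mass is bounded. By \eqref{theta}, $\int uv\ge E/C$ there, and Jensen's inequality gives $J(\tau_1)\ge E/C$. For large $E$, \eqref{J} and \eqref{force} now imply
\[
\int_{\tau_0}^{\tau_1}\!\!\int_{\{Y\le\lambda\}}Q\,dx\,d\tau\ge\frac EC .
\]
Define $h=h(\tau)$ by the first relation in \eqref{concl}. On $\{Y\le\lambda\}$ we have $Q\le u/\tau\le h^2$. Split $\rho_\tau$ into its parts on $\{\rho_\tau\le h\}$ and $\{\rho_\tau>h\}$. We apply the $L^2$ bound for $\nabla^2(-\Delta)^{-1}$ to the first part and the weak $L^1$ bound to the second. This gives
\[
\int\min\{Q,h^2\}\,dx\le C\int\min\{\rho_\tau^2,h\rho_\tau\}\,dx\le\frac C\tau\,\Psi_{\tau,h}.
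\]
Hence $\int_{\tau_0}^{\tau_1}\Psi_{\tau,h(\tau)}\frac{d\tau}\tau\ge E/C$. Since $\log(\tau_1/\tau_0)\le C\log E$, some $\tau$ satisfies \eqref{concl}.
\end{proof}

\subsection{Two consequences}

For large $E$, \eqref{Psi} shows that the pair given by Lemma \ref{key} satisfies
\begin{equation}\label{th}
\tau h\ge E^{1-\eps},\qquad \tau h^{2-m}\ge E^{-\eps}.
\end{equation}
We write $\mu_\eps=m-(2-m)\beta=\mu-\frac{2-m}2\eps$. In the exponents below, $O(\eps)$ depends only on $n$ and $m$.

\begin{lem}\label{Dlow}
For every $\delta\in(0,1)$ we have $D\ge E^{2-\delta}$ when $E$ is large.
\end{lem}

\begin{proof}
Otherwise \eqref{R} holds with $R=E^{\delta/2}$. By \eqref{concl}, \eqref{th} and $\mu\ge m-1$,
\[
E^{1+\eps-(k-\eps)\delta/2}=h^2\tau^{1+\beta}=(\tau h)^{\frac{\mu_\eps}{m-1}}(\tau h^{2-m})^{\frac{\beta-1}{m-1}}\ge E^{1-O(\eps)} .
\]
Since $k\ge1$, this is false for small $\eps$.
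\end{proof}

\begin{lem}\label{height}
Assume that $n\ne4$, or $m>\frac{27}{20}$, or $\rho$ is radial. There is $\delta_0=\delta_0(n,m)\in(0,1)$ as follows. If $E$ is large and $D\le E^\sigma$, then there are $\tau,h>0$ with
\[
\Psi_{\tau,h}(\rho)\ge\frac E{\log^2E},\qquad h\le DE^{1-\delta_0}.
\]
\end{lem}

\begin{proof}
Suppose first that $n\ne4$ or $m>\frac{27}{20}$. Define
\begin{equation}\label{g}
p(r)=2+2r+\tfrac12\big((n-2)r-1\big)_+,\qquad g(r)=1+p(r)-\frac{1+kr}\mu,\qquad r_1=\frac{2-m}{2\kappa}.
\end{equation}
It is shown in the Appendix that $p(r_1)=\sigma$ and that $g>0$ on $[0,r_1]$. Choose $\delta,\delta_0\in(0,1)$ with $g\ge2\delta_0$ on $[-\delta,r_1]$. Write $D=E^{p(r)}$. Then $r\in[-\delta,r_1]$ by Lemma \ref{Dlow}, and $R=E^{-r}$ gives equality in \eqref{R}. By Lemma \ref{key} and \eqref{th},
\[
h^{\mu_\eps}=h^2\tau^{1+\beta}(\tau h^{2-m})^{-1-\beta}\le E^{1+kr+O(\eps)} .
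\]
Thus $h\le DE^{1-g(r)+O(\eps)}$, which is the claim when $\eps$ is small.

Now let $\rho$ be radial. Put $M(r)=\int_{B_r}\rho$ and $\omega=|S^{n-1}|$. Then
\[
\nabla c=-\frac{M(|x|)\,x}{\omega|x|^n},\qquad W=\frac1{2\omega}\int_0^\infty M^2r^{1-n}dr,\qquad M(r)\le CE^{1/2}r^{(n-2)/2}.
\]
Define $R$ by $DR^{(n+2)/2}=\eps E^{3/2}$, so that $R\ge E^{-C}$. Let $X=\chi(|x|/R)\,x$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\dv X\le n$, integration by parts gives
\[
(n-2)W-nH-\frac{n-2}{2\omega}\int_R^\infty M^2r^{1-n}dr\le\int f\cdot X\le2R\sqrt{DM(2R)}\le C\sqrt\eps\,E ,
\]
with $C$ independent of $\eps$. Fix $\eps$ small and use \eqref{theta} with $\theta=\frac{n-2}n$. We get $\int_R^\infty M^2r^{1-n}dr\ge E/C$. The part $r\ge1$ of this integral is bounded, so some $r\in[R,1]$ has $M(r)^2r^{2-n}\ge E/(C\log E)$. Take $\tau=r^2$ and $h=M(r)r^{-n}$. Then $\rho_\tau\ge h/C$ on $B_r$, so $\Psi_{\tau,h}\ge E/(C\log E)$. Finally $h\le CE^{1/2}R^{-(n+2)/2}\le CD/E$.
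\end{proof}

\section{Blow up of the solution}

We return to a solution of \eqref{eq}. Since $\F(t)\le H(\rho_0)/(m-1)$, the results of Section 3 apply to $\rho(t)$ for almost every $t$. The constant $K$ depends only on an upper bound for $\|\rho_0\|_1+\|\rho_0\|_m$, and by \eqref{HLS} so does an upper bound for $E(0)$.

\subsection{Time derivative of the truncated energy}

\begin{lem}\label{persist}
For all $\tau,h>0$ and $0\le t'<t<T$, the function $\Psi(t)=\Psi_{\tau,h}(\rho(t))$ satisfies
\[
\Big|\sqrt{\Psi(t)}-\sqrt{\Psi(t')}\Big|^2\le\frac h2\,(t-t')\big(\F(t')-\F(t)\big).
\]
\end{lem}

\begin{proof}
Let $\psi=\Gamma_h'(\rho_\tau)=2\min\{\rho_\tau,h\}$. The equation gives $\Psi'=-\tau\int f\cdot\nabla\psi_\tau$. By \eqref{heat} and the inequality $r\Gamma_h'(r)^2\le4h\Gamma_h(r)$,
\[
|\Psi'|^2\le\tau^2D\int\rho|\nabla\psi_\tau|^2\le\frac{\tau D}2\int\rho_\tau\psi^2\le2hD\Psi .
\]
Integrate in time and use Proposition \ref{local}(a).
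\end{proof}

\subsection{Proof of the a priori estimate}

We prove \eqref{apriori} at a time $t_1\in(0,T)$. Put
\[
S=1+\F(0)-\F(t_1)=1+\int_0^{t_1}D\,dt,\qquad \Theta=\operatorname*{ess\,sup}_{0<t<t_1}\frac{E(t)^\sigma}{1+D(t)}<\infty .
\]
We claim that
\begin{equation}\label{Theta}
\Theta\le CS^{4\sigma/\delta_0}.
\end{equation}
Choose a time $t$ at which Section 3 applies and the quotient is at least $\Theta/2$. Write $E=E(t)$, $D=D(t)$ and $\ell=\log^2E$. Since $\Theta\le2E^\sigma$, we may assume that $\Theta\ge2$ and that $E$ is large. Then $D\le E^\sigma$, and Lemma \ref{height} provides $\tau$ and $h$. (Radial data give radial solutions by uniqueness.) Let
\[
\vartheta=\frac E{2hS\ell}.
\]
By Lemma \ref{persist} and \eqref{Psi},
\[
E(t')\ge\Psi_{\tau,h}(\rho(t'))\ge\frac E{4\ell}\qquad\text{for }\max\{t-\vartheta,0\}\le t'\le t .
\]
For large $E$ this exceeds $E(0)$, so $t-\vartheta>0$. For almost every $t'\in[t-\vartheta,t]$, Lemma \ref{Dlow} gives $D(t')\ge1$, and the choice of $t$ gives
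\[
2D(t')\ge1+D(t')\ge\frac{E(t')^\sigma}\Theta\ge\frac D{2(4\ell)^\sigma}.
\]
Integrating over this interval and using $h\le DE^{1-\delta_0}$, we find
\[
S\ge\frac{\vartheta D}{4(4\ell)^\sigma}\ge\frac{E^{\delta_0}}{CS\ell^{1+\sigma}} .
\]
Thus $E\le CS^{4/\delta_0}$, which proves \eqref{Theta}.

On $I=[(t_1-1)_+,t_1]$ we now have
\[
\int_IH^\sigma dt\le\Theta\int_I(1+D)\,dt\le\Theta S .
\]
Some $t'\in I$ satisfies $H(t')\le C+\Theta S$: take $t'=0$ if $t_1\le1$, and use the mean value theorem otherwise. Integrating $H'\le CH^\sigma$ from $t'$ to $t_1$ gives $H(t_1)\le C(1+\Theta S)$. This is \eqref{apriori} with $N=1+4\sigma/\delta_0$. \qed

\subsection{A substitute for the second moment}

\begin{lem}\label{virial}
Let $\rho_j$ be densities as in Section 3, with $\|\rho_j\|_1+H(\rho_j)\le K$ and $D(\rho_j)\to0$. Then $\limsup_j\big[(n-2)W(\rho_j)-nH(\rho_j)\big]\le0$.
\end{lem}

\begin{proof}
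Fix $0<r<R$ and $\eta>0$, and drop the index $j$. The set $A=\{x:\int_{B_R(x)}\rho>\eta\}$ is covered by at most $K/\eta$ balls of radius $2R$. Let $I_i\subset\R$ be the projection on the $i$th axis of the union of the concentric balls of radius $3R$. Define
\[
X_i(x)=|I_i\cap(-\infty,x_i)|,\qquad i=1,\dots,n .
\]
The field $X$ is Lipschitz, $|X|\le CR/\eta$ and $\dv X\le n$. The quotient
\[
b(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}
\]
lies in $[0,1]$, and it equals $1$ if $x\in A$ and $|x-y|\le R$. With the Newtonian kernel $\mathcal N$, symmetrization gives
\[
\int f\cdot X=-\int\rho^m\dv X+\frac{n-2}2\iint b(x,y)\,\mathcal N(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
The pairs with $b\ne1$ fall into three groups. Those with $|x-y|>R$ contribute at most $CR^{2-n}$ to $W$. Those with $|x-y|<r$ contribute at most $Cr^{2\kappa/m}$, by Young's inequality. The others have $x\notin A$ and contribute at most $C\eta r^{2-n}$. Since $\|f\|_1\le\sqrt{KD}$,
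\[
(n-2)W-nH\le C\big(R\eta^{-1}\sqrt D+R^{2-n}+\eta r^{2-n}+r^{2\kappa/m}\big).
\]
Let $j\to\infty$, then $\eta\to0$ and $R\to\infty$, and finally $r\to0$.
\end{proof}

\subsection{Proofs of the main results}

Since $E\ge-\F$, Lemma \ref{Dlow} gives $(-\F)'\ge(-\F)^{3/2}$ as soon as $-\F$ is large. Hence there is $C_0=C_0(n,m,K)$ such that
\begin{equation}\label{life}
\F(t)\le-C_0\quad\Longrightarrow\quad T-t\le2|\F(t)|^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{threshold}]
By \eqref{HLS}, $H=H_*$ implies $\F\ge\F_*$. So the continuous function $H(t)-H_*$ keeps its sign, and (1) follows from Proposition \ref{local}(b). In case (2) we have, for all $t$,
\begin{align*}
(n-2)W-nH&=(n-2)(\F_*-\F)+\Big(\frac{n-2}{m-1}-n\Big)(H-H_*)\\
&\ge(n-2)\big(\F_*-\F(\rho_0)\big)>0 .
\end{align*}
Suppose that $T=\infty$. By \eqref{life}, $\F$ is bounded below, so $D(t_j)\to0$ along some sequence. By Lemma \ref{Dlow}, $E(t_j)$ is bounded. This contradicts Lemma \ref{virial}. Hence $T<\infty$, and $H(t)\to\infty$ by Proposition \ref{local}(b).
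\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{apriori} was proved above. In case (1) it gives $H(t)\le C$, and we apply Proposition \ref{local}(b) and (c). In case (2) we have $H(t_0)>H_*$, because $H\le H_*$ implies $\F\ge0$ by \eqref{HLS}. Theorem \ref{threshold}, applied from time $t_0$, gives $T<\infty$. The rate follows from \eqref{apriori} and Proposition \ref{local}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
Let $\rho_{0,j}\to\rho_0$ in $L^1\cap L^m$, with solutions $\rho_j$ and existence times $T_j$.

Fix $t_1<T$ and put $K_1=1+(m-1)\big(\F(\rho_0)+\max_{[0,t_1]}W(\rho)\big)$. Then $H(\rho)\le K_1-1$ on $[0,t_1]$. Suppose that, for infinitely many $j$, $H(\rho_j)$ reaches $K_1$ at a first time $t_j\le t_1$. By Proposition \ref{local}(d),
\[
K_1\le(m-1)\big(\F(\rho_{0,j})+W(\rho_j(t_j))\big)\le K_1-1+o(1),
\]
which is false. So for large $j$ we have $T_j>t_1$ and $H(\rho_j)\le K_1$ on $[0,t_1]$. Hence $\liminf T_j\ge T$.

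Next suppose that $T<\infty$ and that $T_j\ge T+\delta$ along a subsequence, for some $\delta>0$. By \eqref{life}, $\F(\rho_j)$ is bounded below on $[0,T]$, uniformly in $j$. By \eqref{apriori}, $H(\rho_j)$ is uniformly bounded there. Proposition \ref{local}(d) and weak lower semicontinuity then show that $H(\rho)$ is bounded on $[0,T)$, contrary to Proposition \ref{local}(b). Thus $T$ is continuous, and the set $\mathcal B$ of data that blow up is open.

Let $\mathcal G$ be the set of nonzero data whose solution satisfies $\F<\F_*$ and $H<H_*$ at some time $t_0$, and hence at all later times. Let $\rho_0\in\mathcal G$ and take $t_1=t_0+1$ above. By Proposition \ref{local}(d), along a subsequence, $H(\rho_j(t))\to H(\rho(t))$ and $W(\rho_j(t))\to W(\rho(t))$ for some $t\in(t_0,t_1)$. Since $H_*$ and $\F_*$ are continuous in the mass, $\mathcal G$ is open. A path joining the disjoint open sets $\mathcal G$ and $\mathcal B$ contains a point outside both. Its solution is global, and by Theorem \ref{threshold} it never goes below the level $\F_*$.
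\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We verify the two facts about the functions \eqref{g} used in Lemma \ref{height}.

The inequality $r_1>\frac1{n-2}$ is equivalent to $m<2-\frac2n$. Since $(n+2)(2-m)=4-2\kappa$,
\[
p(r_1)=\frac32+\frac{n+2}2\,r_1=1+\frac1\kappa=\sigma .
\]
By \eqref{dk}, $\mu=\kappa+\frac{(2-m)k}2=\kappa(1+kr_1)$. Therefore
\[
g(r_1)=2,\qquad g\Big(\frac1{n-2}\Big)=\frac1{n-2}\Big(3n-4-\frac{n-2+k}\mu\Big),\qquad g(0)=3-\frac1\mu .
\]
The function $g$ is affine between these points. Its middle value is positive exactly when
\begin{equation}\label{expo}
(3n-4)\mu>n-2+k .
\end{equation}
Since $k\ge1$, \eqref{expo} also implies $\mu>\frac13$, that is, $g(0)>0$. It remains to check \eqref{expo}.
\begin{itemize}
\item If $n=3$, then $d=2$, $k=1$ and $\mu=2m-2$. Inequality \eqref{expo} reads $m>\frac65$, which is the whole range.
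\item If $n=4$, then $d=3$, $k=1$ and $\mu=\frac52m-3$. Inequality \eqref{expo} reads $m>\frac{27}{20}$.
\item If $n\ge5$, it suffices to show $\mu\ge\frac12$, because $n-2+k\le\frac{3n-5}2$. For $m\ge\frac32$, which includes all $n\ge6$, this follows from $\mu\ge m-1$. In the remaining case $n=5$ and $\frac{10}7<m<\frac32$, we have $d=3$ and $\mu=\frac52m-3>\frac47$.
\end{itemize}

\end{document}
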